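# The exact Bahadur–Kiefer law for local polynomial quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerre and Sabbah bounded the Bahadur remainder of the local polynomial quantile estimator by $O_{\mathbb P}((\log n/nh^d)^{3/4})$, uniformly in the quantile level, the covariate and the bandwidth. They conjectured that this order is optimal. We show that over an interval of quantile levels the exact order is $(nh^d)^{-3/4}(\log 1/h)^{1/4}(\log n)^{1/2}$, and we identify the limiting constant. For rate-optimal and smaller bandwidths the limit holds almost surely and uniformly in the bandwidth, and its formula changes at $h^d=n^{-1/5}$. For smooth nondegenerate quantile functions we obtain the constant for every admissible bandwidth sequence. The conjecture is true when $\log(1/h)\asymp\log n$ and false when $\log(1/h)=o(\log n)$.

## 1. Setting and previous results

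Let $(X_i,Y_i)$ be i.i.d. copies of $(X,Y)\in\mathbb R^d\times\mathbb R$. Write $F(y|x)$ and $Q(\alpha|x)$ for the conditional distribution and quantile functions. Let $I\subset(0,1)$ be a compact interval. Put $\iota=0$ if $I$ is a single point and $\iota=1$ otherwise. We assume throughout:

* **(X)** $\mathcal X_0$ is a nonempty compact set equal to the closure of its interior. On a compact neighbourhood $\mathcal X_1$ of $\mathcal X_0$, $X$ has a continuous positive density $f_X$.
* **(F)** The conditional density $f(y|x)$ is continuous and positive on $\mathbb R\times\mathcal X_1$. It is Lipschitz in $y$, uniformly in $x$.
* **(K)** The kernel $K\ge0$ is Lipschitz and compactly supported, with $\int K=1$.
* **(H)** The bandwidth lies in $[\underline h,\overline h]=[\underline h_n,\overline h_n]$, where $\overline h\to0$ and $n\underline h^d/\log n\to\infty$.

These conditions follow from those of Guerre and Sabbah [GS], except for the condition on the interior of $\mathcal X_0$, which we use only for lower bounds.

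Let $\mathcal P$ be the space of polynomials on $\mathbb R^d$ of degree at most $p$, and let $P=\dim\mathcal P$. Put $U(z)=(z^{\mathbf v}/\mathbf v!)_{|\mathbf v|\le p}$ and $V=UK$. For $\theta=(\alpha,h,x)\in\Theta_n=I\times[\underline h,\overline h]\times\mathcal X_0$, let $U_\theta(u)=U((u-x)/h)$, and define $K_\theta$ and $V_\theta$ likewise. Set
$$N=nh^d,\qquad A=\log h^{-d},\qquad L=\log n=A+\log N,\qquad \omega=A^{1/4}L^{1/2}.$$

Let $\rho_\alpha(y)=y(\alpha-1\{y\le0\})$. The estimator $\hat q_\theta$ is any minimiser over $q\in\mathcal P$ of $\sum_i\rho_\alpha(Y_i-q(X_i))K_\theta(X_i)$. Its population version $q_\theta$ minimises $\mathbb E[\{\rho_\alpha(Y-q(X))-\rho_\alpha(Y)\}K_\theta(X)]$. Define $\hat t(\theta)\in\mathbb R^P$ by $\hat q_\theta=q_\theta+N^{-1/2}U_\theta^T\hat t(\theta)$, and put
$$S(\theta)=\frac1{\sqrt N}\sum_{i=1}^n(1\{Y_i\le q_\theta(X_i)\}-\alpha)V_\theta(X_i),\qquad J_n(\theta)=\frac1N\sum_{i=1}^n f(q_\theta(X_i)|X_i)\,(U_\theta V_\theta^T)(X_i).$$
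The Bahadur remainder of [GS] is
$$E_n(\theta)=\hat t(\theta)+J_n(\theta)^{-1}S(\theta).$$

**Previous results.** Theorem 2 of [GS] states that
$$\sup_{\Theta_n}|E_n|=O_{\mathbb P}\big((n\underline h^d)^{-1/4}\log^{3/4}n\big).\tag{1}$$
Chaudhuri [C] and Hong [H] gave pointwise representations. Kong, Linton and Xia [KLX] obtained the order (1) almost surely and uniformly in $x$, for mixing data, at one level and along one bandwidth sequence. Qu and Yoon [QY] treated the process in $\alpha$ at a fixed $x$. Fan and Guerre [FG] treated boundary points, and Cattaneo, Feng and Shigida [CFS] treated partitioning estimators.

The smallest uniform bound I know to have been stated is that of Lee, Song and Whang [LSW, Theorem 1], with $\log^{1/2}n$ in place of $\log^{3/4}n$. Section 2 shows that this bound cannot hold.

Kiefer [K1, K2] found the exact size of the remainder for ordinary sample quantiles. For the uniform local polynomial remainder, I know of no earlier matching lower bound or limiting constant.

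## 2. Results

Fix a seminorm $\|y\|=\max_{\ell\in\mathcal D}\ell^Ty$, where $\mathcal D\subset\mathbb R^P$ is compact, symmetric and contains a nonzero vector. Examples are the Euclidean norm $|y|$ and the absolute value of one coordinate. We study
$$R_n(h)=N^{1/4}\sup_{\alpha\in I,\ x\in\mathcal X_0}\|E_n(\alpha,h,x)\|.$$
For the first coordinate, $N^{-3/4}R_n(h)$ is the uniform linearisation error of the quantile estimator $\hat q_\theta(x)$.

Let $\Gamma=\int UU^TK$, $\Lambda=\int UU^TK^2$ and $g(\alpha,x)=f(Q(\alpha|x)|x)$. Define
$$w(\alpha,x)=\frac{(\alpha(1-\alpha))^{1/4}}{g(\alpha,x)f_X(x)^{3/4}},\qquad \kappa(e,\ell)^2=\int|U^T\Gamma^{-1}\Lambda^{1/2}e|\,(\ell^T\Gamma^{-1}V)^2\,dz,$$
$$c_*=\max_{I\times\mathcal X_0}w\ \cdot\max_{|e|=1,\ \ell\in\mathcal D}\kappa(e,\ell)>0 .$$
For $A>0$ and $B\ge0$, let
$$\Phi(A,B)=\max_{0\le a\le A}(2a)^{1/4}\big(2(A+B-a)\big)^{1/2}=\begin{cases}(2A)^{1/4}(2B)^{1/2},&B\ge2A,\\ 2^{5/4}3^{-3/4}(A+B)^{3/4},&B\le2A.\end{cases}$$
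The maximiser is $a=\min(A,(A+B)/3)$. Moreover,
$$\Phi(A,B)\asymp A^{1/4}(A+B)^{1/2},\qquad|\Phi(A,B)-\Phi(A,B')|\le(2A)^{1/4}|2B-2B'|^{1/2}.\tag{2}$$
From now on,
$$B=\tfrac\iota2\log N,\qquad D_s=\max\big(0,\log(N^{1/2}h^s)\big).$$

Some statements use the following further conditions.

* **(H⁺)** $\log(1/\overline h)/\log\log n\to\infty$.
* **(S$_s$)**, for $0\le s<\infty$: for small $r$, $\inf_{\pi\in\mathcal P}\sup_{|u-x|\le r}|Q(\alpha|u)-\pi(u)|\le Cr^s$, uniformly on $I\times\mathcal X_0$.
* **(N)** $p\ge1$, and the $x$-derivatives of $Q$ up to order $p+1$ are continuous on $I\times\mathcal X_1$. For a dense set of $(\alpha,x)\in I\times\mathcal X_0$, the form $T(z)=\sum_{|\mathbf v|=p+1}\partial_x^{\mathbf v}Q(\alpha|x)z^{\mathbf v}/\mathbf v!$ has linearly independent first partial derivatives. We call such points nondegenerate.

Condition (S$_0$) always holds, and (S$_s$) holds on Hölder classes of order $s\le p+1$. Condition (N) implies (S$_{p+1}$). For $p=1$, nondegeneracy means that the Hessian of $Q(\alpha|\cdot)$ is invertible.

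**Theorem.** *Under (X), (F), (K) and (H), the following hold uniformly in $h\in[\underline h,\overline h]$.*

1. *Under (S$_s$),*
$$R_n(h)\le c_*\Phi\big(A,B+(d+1)D_s\big)+o_{\mathbb P}(\omega).$$
*If $\underline h=\overline h$, then $d+1$ may be replaced by $d$.*
2. *If $\underline h=\overline h$ or (H⁺) holds, then*
$$R_n(h)\ge c_*\Phi(A,B)-o_{\mathbb P}(\omega).$$
*Under (N), $B$ may be replaced by $B+dD_{p+1}$.*
3. *Under (H⁺), part 1 (with $d+1$) and part 2 hold almost surely, with $o(\omega)$ in place of $o_{\mathbb P}(\omega)$.*

**Corollary 1 (exact order).** *With no smoothness assumption on $Q$,*
$$\sup_{\theta\in\Theta_n}\frac{(nh^d)^{1/4}\,|E_n(\theta)|}{(\log1/h)^{1/4}(\log n)^{1/2}}=O_{\mathbb P}(1).$$
*If $\iota=1$, and $\underline h=\overline h$ or (H⁺) holds, then uniformly in $h$,*
$$1-o_{\mathbb P}(1)\le\frac{R_n(h)}{c_*\Phi(A,B)}\le\sqrt{d+2}+o_{\mathbb P}(1),\qquad \Phi(A,B)\asymp\omega .$$
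*Under (H⁺) these bounds hold almost surely.*

*Proof.* Take $s=0$, so that $D_0=\frac12\log N$. Use (2) and $\Phi(A,(d+2)B)\le\sqrt{d+2}\,\Phi(A,B)$. ∎

This implies (1), and it normalises each bandwidth by its own $nh^d$.

**Corollary 2 (exact constant, uniformly in the bandwidth).** *If (S$_s$) holds and $\overline h\le n^{-1/(2s+d)+o(1)}$, then*
$$\sup_{\underline h\le h\le\overline h}\left|\frac{R_n(h)}{\Phi(A,B)}-c_*\right|\longrightarrow0\quad\text{almost surely.}$$

*Proof.* Here $D_s=o(L)$ and $A\asymp L$, so (H⁺) holds. Apply part 3 and (2). ∎

For example, let $\iota=1$ and $h^d=n^{-\gamma+o(1)}$ with $d/(2s+d)\le\gamma<1$. Then, almost surely,
$$\frac{R_n(h)}{\log^{3/4}n}\longrightarrow c_*\times\begin{cases}(2\gamma)^{1/4}(1-\gamma)^{1/2},&\gamma\le1/5,\\ \sqrt2\,\big((1+\gamma)/3\big)^{3/4},&\gamma\ge1/5.\end{cases}$$

**Corollary 3 (exact constant for all bandwidths).** *Under (N), for every sequence $h\to0$ with $nh^d/\log n\to\infty$,*
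$$R_n(h)/\Phi(A,B+dD_{p+1})\longrightarrow c_*\quad\text{in probability.}$$

*Proof.* The bounds in parts 1 and 2 coincide. Since $\frac12\log N\le D_{p+1}+(p+1)A/d$, the denominator is of order $\omega$ by (2). ∎

**The conjecture of [GS].** After their Theorem 2, Guerre and Sabbah conjecture that (1) is optimal for expansions that are uniform in $x$. If $\log(1/h)\asymp\log n$, the Theorem gives $R_n(h)\asymp\log^{3/4}n$ almost surely. This holds for every admissible distribution, even at a single quantile level. If $\log(1/h)=o(\log n)$, Corollary 1 gives $R_n(h)=o_{\mathbb P}(\log^{3/4}n)$.

**The rate in [LSW].** Take $X$ uniform on $[0,1]$, $Y$ standard normal and independent of $X$, $p=1$ and $h=n^{-1/4}$. There is no bias, and the linear term of [LSW] is, up to its sign convention, $-(\mathbb EJ_n)^{-1}S$. By Lemma 2 below, this differs from $-J_n^{-1}S$ by $O_{\mathbb P}(L/\sqrt N)$. The remainder therefore has exact order $N^{-1/4}\log^{3/4}n$, and it is not $O_{\mathbb P}(N^{-1/4}\log^{1/2}n)$.

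**Idea of the proof.** As in Kiefer's work, the remainder is an empirical increment whose variance is proportional to the size of the score. There are about $e^A$ disjoint windows. In about $e^{A-a}$ of them the standardised score has size $\sqrt{2a}$. Each window contains about $e^B$ nearly independent increments, and more if the bias is large. Optimising over $a$ gives $\Phi$.

The same two-level optimisation occurs in Derrida's generalised random energy model [D]. We also use the convexity argument of [P, GS], Poissonisation as in [DM], and the classical tilting and second moment methods.

## 3. Conventions and tools

Write $\nu_n(\phi)=\sum_{i\le n}(\phi(X_i,Y_i)-\mathbb E\phi)$, $\nu=\nu_n$, and $\chi_q=1\{Y\le q(X)\}$.

All statements are for large $n$. The constants $c,C$ do not depend on $n$, on $\theta$, or on the small fixed parameters $\delta,\varepsilon$, unless a subscript says so. The $o(\cdot)$ terms are deterministic and uniform in $\theta$, and may depend on $\delta,\varepsilon$.

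By (H), $A\to\infty$, $N\to\infty$, and $L/\sqrt{AN}=\sqrt{A/N}+\log N/\sqrt{AN}\to0$. Hence
$$N^{-1/4}L=o(\omega),\qquad N^{-1/4}\omega=o(\sqrt A),\qquad(A/N)^{1/4}=o(\sqrt{A/L}).\tag{3}$$

We use three known inequalities.

**(T1) Bernstein's maximal inequality.** If $|\phi|\le b$ and $n\operatorname{Var}\phi\le\sigma^2$, then for $y>0$,
$$\mathbb P\big(\max_{j\le n}\nu_j(\phi)\ge y\big)\le\exp\{-y^2/(2\sigma^2+2by)\}.$$

**(T2) Bracketing inequality.** Let $\mathcal F$ be a countable class with $|\phi|\le b$ and $\mathbb E\phi^2\le\sigma^2$. Suppose its $L_2$ bracketing numbers are at most $(D\sigma/u)^v$ for $0<u\le\sigma$, where $D\ge e$. Then for $y\ge\log D$,
$$\mathbb P\Big(\max_{j\le n}\sup_{\mathcal F}|\nu_j(\phi)|>C_{b,v}(\sigma\sqrt{ny}+y)\Big)\le9e^{-y}.$$
Indeed, [VW, Lemma 3.4.2] gives $\mathbb E\sup|\nu_n|\le C(\sigma\sqrt{n\log D}+\log D)$. Bousquet's inequality [B] then gives the tail bound, and Montgomery-Smith's inequality [M] inserts the maximum over $j$.

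**(T3) Remez inequality** (a weak form of [BG]). For a ball $\mathcal W$, a nonzero $\pi\in\mathcal P$ and $0<u\le1$, the set $\{|\pi|\le u\sup_{\mathcal W}|\pi|\}$ occupies at most a fraction $Cu^{1/(p+1)}$ of the volume of $\mathcal W$.

By (F), almost surely no graph of a polynomial in $\mathcal P$ contains more than $P$ observations with $X_i\in\mathcal X_1$. Restricting the classes below to countable dense parameter sets therefore changes their suprema by $O(1)$, which the bound in (T2) absorbs.

For two parameters put
$$\Delta=\Delta(\theta,\theta')=(|x-x'|+|h-h'|)/h,\qquad\varrho(\theta,\theta')=|\alpha-\alpha'|+\Delta .$$
Let $K$ be supported in $\{|z|\le R_0\}$. The *window* $\mathcal W_\theta$ is the ball with centre $x$ and radius $(2R_0+1)h$, and $\|\cdot\|_\theta$ is the supremum norm on it. We have $\|U_\theta^Tt\|_\theta\asymp|t|$.

If $\Delta\le1/2$, then $\mathcal W_\theta$ contains the support of $K_{\theta'}$ and $|V_\theta-V_{\theta'}|\le C\Delta$. In that case the norms $\|\cdot\|_\theta$ and $\|\cdot\|_{\theta'}$ are also uniformly equivalent on $\mathcal P$.

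## 4. The population fit

**Lemma 1.** *The minimiser $q_\theta$ exists and is unique, and $\|q_\theta-Q(\alpha|x)\|_\theta=o(1)$. Let $\Delta\le1/2$.*

*(a) Under (S$_s$), $\|q_\theta-q_{\theta'}\|_\theta\le C(|\alpha-\alpha'|+h^s\Delta)$.*

*(b) If $\Delta=0$, then $\|q_\theta-q_{\theta'}\|_\theta\ge c|\alpha-\alpha'|$.*

*(c) Under (N), let $(\alpha_0,x_0)$ be nondegenerate. There is $c_0>0$ such that, for $h'=h$ and $(\alpha,x),(\alpha',x')$ in a fixed neighbourhood of this point,*
$$\|q_\theta-q_{\theta'}\|_\theta\ge c_0(|\alpha-\alpha'|+h^p|x-x'|).$$

*Proof.* By (F) and Scheffé's lemma, $F$ and $Q$ are jointly continuous. In the coordinates $q=U_\theta^Tt$, the population objective divided by $h^d$ has gradient
$$G_\theta(q)=h^{-d}\int\{F(q(u)|u)-\alpha\}V_\theta(u)f_X(u)\,du.$$
Its Hessian is positive definite, with eigenvalues bounded above and below on bounded sets of $t$. At the constant polynomial $Q(\alpha|x)$ the gradient is $o(1)$. This proves the first assertion. It also shows that, for bounded $\|q\|_\theta$,
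$$\|q-q_\theta\|_\theta\asymp|G_\theta(q)|.\tag{4}$$

Applying (4) to the polynomial supplied by (S$_s$) gives $\|q_\theta-Q(\alpha|\cdot)\|_\theta\le Ch^s$. So $b_\theta(u)=F(q_\theta(u)|u)-\alpha$ satisfies $\|b_\theta\|_\theta\le Ch^s$. Since $\int b_\theta V_\theta f_X=0$,
$$G_{\theta'}(q_\theta)=(\alpha-\alpha')h'^{-d}\!\int V_{\theta'}f_X+h'^{-d}\!\int b_\theta\,(V_{\theta'}-V_\theta)f_X.\tag{5}$$
Parts (a) and (b) follow from (4) and (5).

For (c), let $T$, $g_0$ and $f_0$ be the form in (N) and the values of $g$ and $f_X$ at $(\alpha_0,x_0)$. In the rest of this proof, $o(1)$ refers to the limit $(\alpha,h,x)\to(\alpha_0,0,x_0)$. Taylor's formula and the bound above with $s=p+1$ give, on the window,
$$b_\theta(x+hz)=g_0h^{p+1}\{U(z)^Tt_\theta-T(z)+o(1)\},$$
with $t_\theta$ bounded. The equation $\int b_\theta V_\theta f_X=0$ forces $t_\theta=\Gamma^{-1}\int TV+o(1)$. Thus
$$b_\theta(x+hz)=-g_0h^{p+1}\{\Pi(z)+o(1)\},\qquad\Pi=T-U^T\Gamma^{-1}\textstyle\int TV.$$
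Write $x'=x+hy$. A change of variables in (5) gives
$$G_{\theta'}(q_\theta)=f_0\int\pi V+o\big(|\alpha-\alpha'|+h^{p+1}|y|\big),\qquad\pi=\alpha-\alpha'-g_0h^{p+1}\{\Pi(\cdot+y)-\Pi\}.$$

The polynomial $\pi$ lies in $\mathcal P$, and $|\int\pi V|$ is a norm on $\mathcal P$. The part of $\pi$ of degree $p\ge1$ is $-g_0h^{p+1}y^T\nabla T$. By nondegeneracy, the norm of $\pi$ is therefore at least a positive multiple of $h^{p+1}|y|$. It is also at least $c|\alpha-\alpha'|-Ch^{p+1}|y|$. These two bounds and (4) prove (c). ∎

## 5. A second-order expansion

Let $J=\mathbb EJ_n(\theta)$. By Lemma 1, $J=gf_X\Gamma+o(1)$, where $g$ and $f_X$ are evaluated at $(\alpha,x)$. Put $C_0=1+\max_{I\times\mathcal X_1}|Q|$.

**Lemma 2.** *Fix $\delta\in(0,1/2]$. Outside an event of probability $O(\overline h^d+n^{-1})$, the following hold for all $\theta,\theta'\in\Theta_n$.*

*(a) $|S(\theta)|\le C\sqrt A$ and $|J_n(\theta)-J|\le C\sqrt{A/N}$.*

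*(b) If $\varrho(\theta,\theta')\le\delta$, then $|S(\theta)-S(\theta')|\le C\sqrt{\delta A}$.*

*(c) If $\Delta\le1/2$ and $q,q'\in\mathcal P$ satisfy $\|q\|_\theta,\|q'\|_\theta\le C_0$, then*
$$|\nu((\chi_q-\chi_{q'})V_\theta)|\le C\big(\sqrt{NL\|q-q'\|_\theta}+L\big),$$
$$|\nu((\chi_q-\chi_{q'})(V_\theta-V_{\theta'}))|\le C\big(\Delta\sqrt{NL\|q-q'\|_\theta}+L\big).$$

*Proof.* Split the bandwidths into dyadic scales $(h_k/2,h_k]$, with $h_k=2^{-k}$. At each scale, cover $\mathcal X_0$ by $O(h_k^{-d})$ cubes of side $h_k$. For $\theta$ in one such block and $\theta',q,q'$ as in (c), consider the coordinates of
$$(\chi_q-\alpha)V_\theta,\quad(\chi_q-\alpha)V_\theta-(\chi_{q'}-\alpha')V_{\theta'},\quad(\chi_q-\chi_{q'})(V_\theta-V_{\theta'}),\quad f(q(X)|X)U_\theta V_\theta^T.$$
These functions are uniformly bounded and vanish unless $X$ lies in a fixed ball of radius $Ch_k$. After rescaling that ball, they are indexed by a bounded parameter of fixed dimension.

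Moving the parameter by at most $u\le1$ changes the function, on the ball, by at most
$$C\big(u+1\{|Y-q(X)|\le Cu\}+1\{|Y-q'(X)|\le Cu\}\big).$$
Restricted to the ball, this has $L_2$ norm at most $C(h_k^du)^{1/2}$. The bracketing numbers are therefore at most $(Ch_k^{d/2}/u)^v$ for a fixed $v$.

Let $0<\eta\le1$. On the subclass where $\mathbb E\phi^2\le C\eta h_k^d$, (T2) gives, with probability at least $1-Ce^{-y}$,
$$\sup|\nu(\phi)|\le C(\sqrt{N\eta y}+y),\qquad\text{provided }y\ge\log(C/\eta).\tag{6}$$

For (a), take $\eta=1$ and $y=2\log h_k^{-d}$. For (b), take $\eta=\delta$ and the same $y$. The variance bound follows from Lemma 1(a) with $s=0$, and the change in the factor $N^{-1/2}$ costs $C\delta\sqrt A$. The failure probabilities sum to at most $C\sum_kh_k^d=O(\overline h^d)$.

In (c), the second moments are at most $Ch^d\|q-q'\|_\theta$ and $Ch^d\Delta^2\|q-q'\|_\theta$ respectively. Apply (6) with $y=3L$ and every dyadic $\eta\in[1/n,1]$. There are $O(nL)$ pairs consisting of a block and a value of $\eta$, so a union bound finishes the proof. ∎

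Put $q_{\theta,t}=q_\theta+N^{-1/2}U_\theta^Tt$, and define
$$W(\theta,t)=N^{-1/4}\nu\big((\chi_{q_{\theta,t}}-\chi_{q_\theta})V_\theta\big),\qquad M_\theta=-\frac{\sqrt{\alpha(1-\alpha)}}{g\sqrt{f_X}}\,\Gamma^{-1}\Lambda^{1/2},$$
$$\zeta(\theta)=(\alpha(1-\alpha)f_X\Lambda)^{-1/2}S(\theta),\qquad\xi(\theta,v)=-(gf_X\Gamma)^{-1}W(\theta,M_\theta v).$$
The matrix factors here are Lipschitz in $\alpha$ and uniformly continuous in $x$. They therefore change by at most $C\delta+o(1)$ when $\varrho\le\delta$. In particular, the bounds on $S$ in Lemma 2 also hold for $\zeta$.

**Lemma 3.** *On the event of Lemma 2, uniformly in $\theta$ and in the choice of minimiser,*
$$N^{1/4}E_n(\theta)=\xi(\theta,\zeta(\theta))+o(\omega).\tag{7}$$
*Fix $C_1$ and $\eta\in(0,1/2]$, and let $|v|,|v'|\le C_1\sqrt A$. Then $|\xi(\theta,v)|\le C\omega$. If also*
$$\varrho(\theta,\theta')\le\eta,\qquad|v-v'|\le\eta\sqrt A,\qquad\|q_\theta-q_{\theta'}\|_\theta\le\eta\sqrt{A/N},$$
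*then, with $C$ independent of $\eta$,*
$$|\xi(\theta,v)-\xi(\theta',v')|\le C\sqrt\eta\,\omega.\tag{8}$$

*Proof.* For $|t|,|t'|=O(\sqrt A)$, Lemma 2(c) and (3) give
$$|W(\theta,t)-W(\theta,t')|\le C\sqrt{L|t-t'|}+o(\omega),\qquad|W(\theta,t)|=O(\omega).\tag{9}$$
The sample objective is convex in $t$. One of its subgradients is
$$\Psi(t)=N^{-1/2}\sum_i(1\{Y_i\le q_{\theta,t}(X_i)\}-\alpha)V_\theta(X_i).$$
Since $f$ is Lipschitz in $y$, for $|t|=O(\sqrt A)$ we have
$$\Psi(t)=S+Jt+N^{-1/4}W(\theta,t)+O(A/\sqrt N).\tag{10}$$

By (3), (9) and Lemma 2(a), $t^T\Psi(t)>0$ on the sphere $|t|=C'\sqrt A$ if $C'$ is large. By convexity, minimisers exist and all lie in the corresponding ball. At a minimiser $\hat t$, zero is a subgradient. Two subgradients differ only through observations with zero residual, and there are at most $P$ of these. Hence $|\Psi(\hat t)|\le CN^{-1/2}$.

Now (10) gives $\hat t=M_\theta\zeta(\theta)+o(\sqrt A)$. With Lemma 2(a), it also gives
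$$JE_n=J\hat t+S+O(A/\sqrt N)=-N^{-1/4}W(\theta,\hat t)+O(A/\sqrt N).$$
Together with (3), (9) and $J=gf_X\Gamma+o(1)$, this proves (7).

For (8), put $q_0=q_\theta$, $q_1=q_{\theta,M_\theta v}$, $q_0'=q_{\theta'}$ and $q_1'=q_{\theta',M_{\theta'}v'}$. Then $\|q_j-q_j'\|_\theta\le C\eta\sqrt{A/N}$ for $j=0,1$, and $\|q_1'-q_0'\|_\theta\le C\sqrt{A/N}$. The difference $(\chi_{q_1}-\chi_{q_0})V_\theta-(\chi_{q_1'}-\chi_{q_0'})V_{\theta'}$ equals
$$(\chi_{q_1}-\chi_{q_1'})V_\theta-(\chi_{q_0}-\chi_{q_0'})V_\theta+(\chi_{q_1'}-\chi_{q_0'})(V_\theta-V_{\theta'}).$$
By Lemma 2(c), applying $N^{-1/4}\nu$ to it gives at most $C\sqrt\eta\,\omega+o(\omega)$ in norm. The change in the deterministic factors costs at most $C\eta\,\omega$. ∎

**Moments.** Read off from the definitions the functions $\psi_\theta$ and $\phi=\phi_{\theta,v,\ell}$ for which
$$\zeta(\theta)=\nu(\psi_\theta),\qquad\ell^T\xi(\theta,v)=|v|^{1/2}\nu(\phi).$$
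Let $\ell\in\mathcal D$ and $|v|\asymp\sqrt A$. On the window, for $|t|=O(\sqrt A)$,
$$\mathbb E\big[\,|\chi_{q_{\theta,t}}-\chi_{q_\theta}|\ \big|\ X\big]=(g+o(1))N^{-1/2}|U_\theta(X)^Tt|.$$
This, Lemma 1 and a change of variables give
$$\mathbb E\psi_\theta=0,\qquad n\mathbb E\psi_\theta\psi_\theta^T=\mathrm{Id}+o(1),\qquad n\mathbb E\phi^2=w(\alpha,x)^2\kappa(v/|v|,\ell)^2+o(1).\tag{11}$$
Also $|\psi_\theta|=O(N^{-1/2})$ and $|\phi|=O((AN)^{-1/4})$. The function $\phi$ vanishes outside the strip
$$\{K_\theta(X)>0,\ |Y-q_\theta(X)|\le C\sqrt{A/N}\},\tag{12}$$
which has probability $O(\sqrt{AN}/n)$. By (3), for any $\theta'$ with $h'=h$,
$$\sqrt L\,(|\psi_{\theta'}|+|\phi|)=o(1),\qquad n\mathbb E\big[|\psi_{\theta'}||\phi|\big]=o(\sqrt{A/L}).\tag{13}$$

## 6. The upper bound

Let $d'=d$ if $\underline h=\overline h$, and $d'=d+1$ otherwise. Put $B^+=B+d'D_s$ and $H=A+B^+$, so that $H=O(L)$. Fix a small $\delta>0$.

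Partition each dyadic scale of $\Theta_n$ into at most $C_\delta e^A$ *cells* on which $\varrho\le\delta$. Subdivide each cell with mesh $N^{-1/2}$ in $\alpha$ and mesh $h\min(1,N^{-1/2}h^{-s})$ in the $d'$ varying coordinates of $(h,x)$. This gives at most $C_\delta e^H$ *subcells* per scale. By Lemma 1(a), $\|q_\theta-q_{\theta'}\|_\theta\le CN^{-1/2}$ within a subcell. Choose a representative of each cell and of each subcell.

**Step 1: the score.** For a unit vector $e$, (T1), (11) and (13) give
$$\mathbb P\big(e^T\zeta(\theta)\ge(1+\delta)\sqrt{2A}\big)\le \exp\{-(1+\delta)A\}.$$
Take a union bound over a $\delta$-net of the sphere, the cell representatives and the scales. The total probability is at most $C_\delta\overline h^{d\delta}$. Off this event, and on the event of Lemma 2,
$$|\zeta(\theta)|\le\sqrt{2A}+C\sqrt{\delta A}\qquad\text{for all }\theta\in\Theta_n.$$

For each subcell representative $\theta'$, choose a $\delta\sqrt A$-net of the ball $\{|v|\le\sqrt{2A}\}$. It can be taken to have at most $C_\delta$ points, all with $|v|\ge\delta\sqrt A/2$. For every $\theta$ in the subcell, some net point $v$ then satisfies
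$$|\zeta(\theta)-v|\le C_2\sqrt{\delta A},\qquad|\zeta(\theta')-v|\le C_2\sqrt{\delta A}.\tag{14}$$

**Step 2: the score and the increment together.** Fix $\theta'$, a net point $v$, and $\ell$ in a $\delta$-net of $\mathcal D$. Put
$$\lambda^2=2H-|v|^2+\delta^{1/4}L,\qquad r=(|v|-C_2\sqrt{\delta A})_+,$$
and consider the event
$$|\zeta(\theta')-v|\le C_2\sqrt{\delta A}\quad\text{and}\quad\nu(\phi_{\theta',v,\ell})\ge c_*\lambda.\tag{15}$$
It implies
$$\nu\big(r\,v^T\psi_{\theta'}/|v|+\lambda\phi_{\theta',v,\ell}/c_*\big)\ge r^2+\lambda^2 .$$
By (11) and (13), this sum has variance at most $(1+o(1))(r^2+\lambda^2)$, and its terms are uniformly $o(1)$. Also $r^2+\lambda^2\ge2H+(\delta^{1/4}-C\delta^{1/2})L$. For small $\delta$, (T1) therefore bounds the probability of (15) by $\exp(-H-\delta^{1/4}L/4)$.

There are at most $C_\delta e^H$ triples $(\theta',v,\ell)$ per scale, and $O(L)$ scales. So with probability at least $1-C_\delta Ln^{-\delta^{1/4}/4}$, none of the events (15) occurs.

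**Step 3: conclusion.** Given $\theta$, take $\theta'$ and $v$ as in (14). For every $\ell$ in the net,
$$\ell^T\xi(\theta',v)\le c_*|v|^{1/2}\lambda\le c_*\Phi(A,B^+)+C\delta^{1/8}\omega,$$
by the definition of $\Phi$ with $a=|v|^2/2$. Passing from the net to $\mathcal D$ costs $C\delta\omega$. Passing from $\xi(\theta',v)$ to $\xi(\theta,\zeta(\theta))$ costs $C\delta^{1/4}\omega$, by (8) with $\eta=C\sqrt\delta$. Within a scale, $A$ and $B^+$ vary by $O(1)$, so $\Phi$ varies by $o(\omega)$. Hence
$$\|\xi(\theta,\zeta(\theta))\|\le c_*\Phi(A,B^+)+C\delta^{1/8}\omega\qquad\text{for all }\theta\in\Theta_n.\tag{16}$$
Since $\delta$ is arbitrary, (7) proves part 1. ∎

## 7. The lower bound

Let $B^-=B$, or $B^-=B+dD_{p+1}$ when (N) is assumed. Fix a small $\varepsilon>0$.

Choose $(e,\ell)$ maximising $\kappa$. Choose $(\alpha_0,x_0)$ and a neighbourhood of it on which $w\ge(1-\varepsilon/2)\max w$. We may take $x_0$ interior to $\mathcal X_0$, and $\alpha_0$ interior to $I$ if $\iota=1$. Under (N) we also take the point to be nondegenerate, and shrink the neighbourhood so that Lemma 1(c) applies.

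Let $\mathcal B\subset\mathcal X_0$ be a ball around $x_0$ with $\mathbb P(X\in\mathcal B)\le1/2$, and fix $\delta\le\varepsilon/8$. Take both small enough that all the parameters used below lie in the chosen neighbourhood. Until Step 5, we work with one bandwidth $h\in[\underline h,\overline h]$.

**Step 1: many nearly disjoint strips.** The ball $\mathcal B$ contains at least $c_\varepsilon e^A$ disjoint windows. Fix one, with centre $\bar x$, and put $\bar\theta=(\alpha_0,h,\bar x)$ and
$$\tau=(\log N)^{2p+2}\sqrt{A/N}.$$
Let $\theta_1,\dots,\theta_m$ be the points $(\alpha,h,x)$ of the following product grid.

* If $\iota=1$, then $\alpha\in\alpha_0+\tau\mathbb Z$ with $|\alpha-\alpha_0|\le\delta/2$. Otherwise $\alpha=\alpha_0$.
* Under (N), $x\in\bar x+\tau h^{-p}\mathbb Z^d$ with $|x-\bar x|\le\delta h/2$. Otherwise $x=\bar x$.

Since $\log(1/\tau)=\frac12\log N+O(\log L)$, we have $\log m=B^-+o(L)$. By Lemma 1(b) and (c), $\|q_{\theta_j}-q_{\theta_k}\|_{\bar\theta}\ge c_\varepsilon\tau$ for $j\ne k$.

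Put $a=\min(A,(A+\log m)/3)$, so that $a\ge A/3$, and set
$$r^2=2(1-\varepsilon)a,\qquad\lambda^2=2(1-\varepsilon)(A+\log m-a),\qquad v=re.$$
Then $r\asymp\sqrt A$ and $r\le\lambda=O(\sqrt L)$. By (2),
$$\sqrt r\,\lambda=(1-\varepsilon)^{3/4}\Phi(A,B^-)+o(\omega).\tag{17}$$

Let $\mu$ be $n$ times the law of $(X,Y)$. Write $\psi=\psi_{\bar\theta}$ and $\phi_j=\phi_{\theta_j,v,\ell}/\sigma_j$, where $\sigma_j>0$ is chosen so that $\int\phi_j^2d\mu=1$. By (11), $\sigma_j\ge(1-\varepsilon)c_*$.

For $j\ne k$, the strips (12) of $\theta_j$ and $\theta_k$ can meet only where $|q_{\theta_j}(X)-q_{\theta_k}(X)|\le C\sqrt{A/N}$. By (T3), this set occupies a fraction $O((\log N)^{-2})$ of the window. Hence
$$\lambda^2\int|\phi_j\phi_k|\,d\mu=O\big(L/(\log N)^2\big)=o(A),\tag{18}$$
where the last step uses $L=A+\log N$.

**Step 2: tilting.** Replace the sample by a Poisson process $\mathcal N$ with intensity $\mu$, and call its law $\mathbf P$. In Steps 2 and 3, $\nu(\phi)$ means $\int\phi\,d(\mathcal N-\mu)$. Define
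$$\mathcal E_j=\{|\nu(\psi)-v|\le\delta r,\ |\nu(\phi_j)-\lambda|\le\delta\lambda\},\qquad\mathcal E=\bigcup_{j=1}^m\mathcal E_j .$$

Let $\mathbf P_0$ be the Poisson law with intensity $\mu_0=\exp(v^T\psi)\mu$, and let $\mathbf P_j$ be the one with intensity $\exp(\lambda\phi_j)\mu_0$. By (13), both exponents are uniformly $o(1)$. The Poisson likelihood ratio formula, (11) and (13) give
$$\log\frac{d\mathbf P_0}{d\mathbf P}=v^T\nu(\psi)-\int(e^{v^T\psi}-1-v^T\psi)\,d\mu=v^T\nu(\psi)-(\tfrac12+o(1))r^2 .\tag{19}$$
Similarly, for $Z_j=d\mathbf P_j/d\mathbf P_0$,
$$\begin{aligned}\log Z_j&=\lambda\nu(\phi_j)-\lambda\int\phi_j\,d(\mu_0-\mu)-\int(e^{\lambda\phi_j}-1-\lambda\phi_j)\,d\mu_0\\&=\lambda\nu(\phi_j)-(\tfrac12+o(1))\lambda^2.\end{aligned}\tag{20}$$

Under $\mathbf P_j$, the mean of $\nu(\psi)$ is
$$\int\psi\,(e^{v^T\psi+\lambda\phi_j}-1)\,d\mu=v+o(r)+O\Big(\lambda\int|\psi||\phi_j|\,d\mu\Big)=v+o(r).$$
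In the same way, the mean of $\nu(\phi_j)$ is $\lambda+o(\lambda)$. Both variances are $O(1)$, while $r,\lambda\to\infty$. Chebyshev's inequality gives $\mathbf P_j(\mathcal E_j)\ge1/2$.

**Step 3: second moment.** Let $Z=\sum_jZ_j1_{\mathcal E_j}$. Then $\mathbf E_0Z=\sum_j\mathbf P_j(\mathcal E_j)\ge m/2$.

Note that $(1+4\delta)(1-\varepsilon)\le1-\varepsilon/2$. By (20), the diagonal terms of $\mathbf E_0Z^2$ satisfy
$$\mathbf E_0[Z_j^21_{\mathcal E_j}]=\mathbf E_j[Z_j1_{\mathcal E_j}]\le e^{(1/2+2\delta)\lambda^2}\le m\,e^{A-a}.$$
For $j\ne k$, the exponential formula for Poisson processes and (18) give
$$\mathbf E_0[Z_jZ_k]=\exp\int(e^{\lambda\phi_j}-1)(e^{\lambda\phi_k}-1)\,d\mu_0=e^{o(A)}.$$
Thus $\mathbf E_0Z^2\le m^2e^{A-a+o(A)}$. By the Cauchy–Schwarz inequality,
$$\mathbf P_0(\mathcal E)\ge(\mathbf E_0Z)^2/\mathbf E_0Z^2\ge e^{-A+a-o(A)}.$$
On $\mathcal E$, (19) is at most $(\frac12+2\delta)r^2\le(1-\varepsilon/2)a$. Since $a\ge A/3$,
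$$\mathbf P(\mathcal E)\ge e^{-A+\varepsilon a/2-o(A)}\ge e^{-A+\varepsilon A/7}.$$

**Step 4: independence and de-Poissonisation.** Let $\mathcal G$ be the event that $\mathcal E$ fails in every one of the disjoint windows. The windows are independent under $\mathbf P$, so $\mathbf P(\mathcal G)\le\exp(-c_\varepsilon e^{\varepsilon A/7})$.

The event $\mathcal G$ depends only on the points with $X\in\mathcal B$. The number of other points is independent of these and is Poisson with mean at least $n/2$. It therefore takes any given value with probability at most $Cn^{-1/2}$. The total number of points equals $n$ with probability at least $cn^{-1/2}$, and conditioning on this recovers the i.i.d. sample. Hence
$$\mathbb P(\mathcal G)\le C\exp(-c_\varepsilon e^{\varepsilon A/7}).\tag{21}$$

Suppose that some $\mathcal E_j$ occurs in some window, and that the event of Lemma 2 holds. Then
$$|\zeta(\theta_j)-v|\le C\sqrt{\delta A},\qquad\ell^T\xi(\theta_j,v)\ge(1-\varepsilon)(1-\delta)\,c_*\sqrt r\,\lambda .$$
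By (7), (8) and (17),
$$R_n(h)\ge c_*\Phi(A,B^-)-C(\varepsilon+\delta^{1/4})\,\omega.\tag{22}$$
Since $\varepsilon$ is arbitrary, this proves part 2 when $\underline h=\overline h$.

**Step 5: all bandwidths at once.** Assume (H⁺). Apply (21) at the $O(nL)$ points $h_i=\underline h(1+1/n)^i$ of $[\underline h,\overline h]$. By (H⁺), eventually $e^{\varepsilon A/7}\ge L^2$ for all of them. The total failure probability is $O(nL\exp(-c_\varepsilon L^2))$, which is summable in $n$.

Let $h_i\le h<h_{i+1}$. Take a successful point $\theta_j$ for $h_i$, and let $\theta$ be the same point with bandwidth $h$. Then $\varrho(\theta_j,\theta)\le1/n$. Lemma 1(a) gives $\|q_\theta-q_{\theta_j}\|_\theta\le C/n=o(\sqrt{A/N})$, and Lemma 2(b) gives $|\zeta(\theta)-v|\le C\sqrt{\delta A}$. So (7) and (8) give (22) at $h$ as well. This proves part 2. ∎

## 8. Almost sure convergence

Assume (H⁺), fix a small $\delta$, and let $n_k=\lceil(1+\delta)^k\rceil$. To the block $n_{k-1}<n\le n_k$ attach the bandwidth interval from $\min\underline h_n$ to $\max\overline h_n$, both taken over the block. These intervals satisfy (H) at the sample sizes $n_k$. By (H⁺), for every $c>0$ we have $(\max\overline h_n)^c\le k^{-2}$ for large $k$.

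Run the proofs of Lemma 2 and Section 6 at sample size $n_k$, on this interval and with $d'=d+1$. Their only probabilistic inputs are (T1) and (T2), which control all $\nu_n$ with $n\le n_k$ simultaneously. The failure probabilities are summable in $k$, so the Borel–Cantelli lemma applies. The functions in the proof of Lemma 2 do not depend on the sample size, and $n\asymp n_k$ within a block. Hence, almost surely, Lemmas 2 and 3 hold for all large $n$.

Define $\zeta'$ and $\xi'$ as $\zeta$ and $\xi$ at sample size $n_k$, but with $\nu_n$ in place of $\nu_{n_k}$. The same argument shows that, almost surely, (8) and (16) hold for $\zeta',\xi'$ for all large $k$ and all $n$ in the block. Let $b=n_k/n\in[1,1+2\delta]$. The definitions and (8) give
$$\xi(\theta,\zeta(\theta))=b^{1/4}\xi'(\theta,b\,\zeta'(\theta))=\xi'(\theta,\zeta'(\theta))+O(\sqrt\delta\,\omega).$$
Replacing $n_k$ by $n$ changes $\Phi(A,B^+)$ by $o(\omega)$. So (16) holds almost surely for all large $n$.

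The failure probabilities in Step 5 of Section 7 are summable in $n$. Hence (22) also holds almost surely for all large $n$, uniformly in $h$. Letting $\varepsilon$ and $\delta$ tend to zero along sequences proves part 3. ∎
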